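\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,esint,times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\R^n}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bmo}{{\textnormal{BMO}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A dimension-free mean oscillation bound]
{A dimension-free mean oscillation bound on the decreasing rearrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burchard, Dafni and Gibara proved that the decreasing rearrangement of a function of bounded mean oscillation on cubes in $\Rn$ satisfies $\|f^*\|_\bmo\le 2(1+2\sqrt{n-1})\|f\|_\bmo$. We give a short, self-contained proof, which also shows that the constant can be taken to be $6$ in every dimension. The idea is to apply the Calder\'on--Zygmund stopping time to $f(x+y)$ in place of $f(x)$. This replaces adjacent cubes by overlapping ones, whose means can be compared in two steps.
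\end{abstract}

\maketitle

\section{{\bf Introduction}}

The decreasing rearrangement turns a function $f$ on $\Rn$ into a monotone function $f^*$ on $\R_+$ with the same distribution as $|f|$. It preserves all $L^p$-norms. Its effect on the space BMO of John and Nirenberg~\cite{jn} is harder to determine, because mean oscillation on cubes depends on how the level sets are placed, and $f^*$ records only their size.

It follows from work of Bennett, DeVore and Sharpley~\cite{bds} that
\begin{equation}
\label{eq-main}
\|f^*\|_\bmo\le C_n\|f\|_\bmo\,,
\end{equation}
with a constant that grows exponentially in $n$. On the line, the best constant is $1$, by results of Klemes~\cite{kl} and Korenovskii (see~\cite{ko}). Burchard, Dafni and Gibara~\cite[Theorem 1.1]{BDG} proved that
\begin{equation}
\label{eq-BDG}
C_n\le 2(1+2\sqrt{n-1})\,.
\end{equation}
They left open, there and in~\cite{BDG3}, whether $C_n$ needs to grow at all. We know of no later improvement or simplification of their result. Here we prove the following.

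\begin{theorem}
\label{thm-main}
Eq.~\eqref{eq-main} holds for all rearrangeable $f\in\bmo(\Rn)$, with $C_n\le 6$ for every $n$, and with $C_1\le 2$.
\end{theorem}

The right-hand side of Eq.~\eqref{eq-BDG} equals $2$ for $n=1$ and is at least $6$ for $n\ge2$. Thus Theorem~\ref{thm-main} contains Eq.~\eqref{eq-BDG} in every dimension.

The proof in~\cite{BDG} uses a stopping time in which cubes are halved one side at a time, a device due to Wik~\cite{wik}. The resulting rectangles are unions of up to $2^n$ disjoint cubes. The means over these cubes are compared one coordinate at a time, and a concentration inequality combines the comparisons at a cost of order $\sqrt n$. The passage to $f^*$ is supplied by a separate paper~\cite{BDG2}, which in turn relies on the sharp theorem of Klemes and Korenovskii.

We keep the bisection, but apply it on $\R^{2n}$ to the function
$$
F(x,y)=f(x+y)\,.
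$$
The $2^n$ disjoint pieces of a rectangle now correspond to \emph{overlapping} cubes in $\Rn$. Through the overlaps one can move in all coordinates at once, and two such moves lead from any cube to a uniformly random one (Lemma~\ref{lem-overlap}). This takes the place of both the estimate for neighbouring cubes and the concentration inequality. The passage to $f^*$ is made directly, in Lemma~\ref{lem-criterion}. Apart from the basic properties of $f^*$, the only theorems needed are those of Fubini and Lebesgue.

Several ingredients have precedents. The use of a stopping time at the level of a mean of $f^*$ follows~\cite{kl,BDG2}. Rectangles with sides in the ratio $\sqrt2$ appear as an example in~\cite{BDG}. The extra variable is related to the averaging over translated dyadic grids of Garnett and Jones~\cite{gj}, and switching between two distributions on their common part is a standard form of coupling~\cite{li}. Dimension-free estimates were already known when cubes are replaced by all rectangles~\cite{ko}, by Wik's false cubes~\cite{wik,BDG}, or by the heat or Poisson kernel~\cite{sz}.

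We do not claim that the constant $6$ is sharp. The proof uses the translation invariance of $\Rn$, and it does not settle the problem of a dimension-free John--Nirenberg inequality on a fixed cube, studied in~\cite{css}.

\section{{\bf Preliminaries}}

\subsection{Rearrangements}

For a real-valued measurable function $f$ on $\Rn$ and $\alpha\ge0$, put $\mu_f(\alpha)=|\{|f|>\alpha\}|$. The words increasing and decreasing are used in the weak sense.

\begin{definition}
If $\mu_f(\alpha)\to0$ as $\alpha\to\infty$, then $f$ is called \emph{rearrangeable}, and its \emph{decreasing rearrangement} is
$f^*(s)=\inf\{\alpha\ge0:\mu_f(\alpha)\le s\}$, $s>0$.
\end{definition}

The function $f^*$ is decreasing and has the same distribution as $|f|$. Consequently, for every $b>0$ and $\alpha\ge f^*(b)$,
\begin{equation}
\label{eq-equi}
\mu_f(\alpha)\le b
\qquad\text{and}\qquad
\int_0^b(f^*-\alpha)_+=\int_\Rn(|f|-\alpha)_+\,,
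\end{equation}
where $u_+=\max(u,0)$.

\subsection{Bounded mean oscillation}

Cubes and rectangles have sides parallel to the axes, and partitions are understood up to null sets. We write $f_S=\fint_Sf$ for the mean of $f$ over a set $S$, and
\begin{equation}
\label{eq-osc}
\cO(f,S):=\fint_S|f-f_S|=2\fint_S(f-f_S)_+
\end{equation}
for its mean oscillation. A locally integrable function belongs to $\bmo(\Rn)$ if $\|f\|_\bmo:=\sup_Q\cO(f,Q)$ is finite, where $Q$ runs over all cubes. On $\R_+$, the supremum runs over all intervals $(a,b)$ with $0\le a<b<\infty$.

If $\phi$ is $1$-Lipschitz, then $\cO(\phi\circ f,Q)\le2\fint_Q|\phi\circ f-\phi(f_Q)|\le2\,\cO(f,Q)$. Hence
\begin{equation}
\label{eq-lip}
\|\phi\circ f\|_\bmo\le2\|f\|_\bmo\,.
\end{equation}

\section{{\bf Decreasing rearrangement}}

We reduce Theorem~\ref{thm-main} to an inequality between two levels of $f$, estimate the means of a function over overlapping cubes, and then carry out the stopping time.

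\subsection{A boundedness criterion}

\begin{lemma}
\label{lem-criterion}
Let $\kappa>0$. Suppose that
\begin{equation}
\label{eq-levels}
(\gamma-\lambda)\int_\Rn(f-\gamma)_+\le\kappa\,\|f\|_\bmo\int_\Rn(f-\lambda)_+
\end{equation}
whenever $f\in\bmo(\Rn)$, $\lambda<\gamma$, and $(f-\lambda)_+$ is integrable. Then Eq.~\eqref{eq-main} holds for all rearrangeable $f\in\bmo(\Rn)$, with $C_n=2\kappa$.
\end{lemma}

\begin{proof}
Let $f$ be rearrangeable with $\|f\|_\bmo\le1$. Fix $I=(a,b)\subset\R_+$ and put $\lambda=f^*(b)$.

We first check that $f^*$ is integrable on $(0,b)$. For $N>0$, the function $h=\min\{(|f|-\lambda)_+,N\}$ vanishes outside a set of measure at most $b$, and $\|h\|_\bmo\le2$ by Eq.~\eqref{eq-lip}. Applying Eq.~\eqref{eq-levels} to $h$ at the levels $0$ and $4\kappa$ gives
$$
\int h\le4\kappa b+\int(h-4\kappa)_+\le4\kappa b+\frac12\int h\,.
$$
So $\int h\le8\kappa b$. Letting $N\to\infty$ shows that both integrals in Eq.~\eqref{eq-equi} are finite for $\alpha=\lambda$.

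Now put $\gamma=(f^*)_I$. We may assume $\gamma>\lambda$, since otherwise $f^*$ is constant on $I$. The ratio $(f^*-\gamma)_+/(f^*-\lambda)$, read as $0$ where $f^*\le\gamma$, is decreasing on $(0,b)$. Its mean with respect to the weight $f^*-\lambda$ is therefore no larger on $(a,b)$ than on $(0,b)$. This gives the first inequality in
$$
\frac{\int_I(f^*-\gamma)_+}{\int_I(f^*-\lambda)}
\le\frac{\int_0^b(f^*-\gamma)_+}{\int_0^b(f^*-\lambda)}
=\frac{\int_\Rn(|f|-\gamma)_+}{\int_\Rn(|f|-\lambda)_+}
\le\frac{\kappa}{\gamma-\lambda}\,.
$$
The last one follows by adding Eq.~\eqref{eq-levels} for $f$ and for $-f$, since $\lambda\ge0$. The denominator on the left equals $(\gamma-\lambda)|I|$, so $\cO(f^*,I)\le2\kappa$ by Eq.~\eqref{eq-osc}.
\end{proof}

\subsection{Overlapping cubes}

Let $1\le m\le n$, and write $V_m=\{0,1\}^m\times\{0\}^{n-m}$. For a cube $Q$ of sidelength $\ell$, consider the translates
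$$
Q(\nu)=Q+\frac{\ell}{\sqrt2}\,\nu\,,\qquad\nu\in V_m\,.
$$

\begin{lemma}
\label{lem-overlap}
If $g\in\bmo(\Rn)$ and $\nu$ is uniformly distributed on $V_m$, then
$$
\E\bigl|g_{Q(\nu)}-\E\, g_{Q(\nu)}\bigr|\le2\|g\|_\bmo\,.
$$
\end{lemma}

\begin{proof}
We may take $Q=(0,1)^n$. Put $d=1/\sqrt2$. For $i\le m$, the $i$th side of $Q(\nu)$ is either $(0,1)$ or $(d,1+d)$, and both contain $M=(d,1)$.

Start from $\nu^0=\nu$. For $k=1,2$, pick a fresh uniformly random point $Y^k$ in $Q(\nu^{k-1})$, and define $\nu^k\in V_m$ by
$$
\nu^k_i=\begin{cases}1-\nu_i&\text{if }Y^k_i\in M\,,\\
\nu^{k-1}_i&\text{otherwise}\,,\end{cases}\qquad i=1,\dots,m\,.
$$
Different coordinates evolve independently. Whatever has happened before, $Y^k_i$ lands in $M$ with probability $1-d$, and is then uniformly distributed on $M$. This has two consequences.
\begin{itemize}
\item[(i)] \emph{$\nu^2$ is uniform on $V_m$ and independent of $\nu$.} Indeed, given $\nu$, we have $\nu^2_i=\nu_i$ exactly when $M$ is missed twice, which has probability $d^2=\frac12$.
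\item[(ii)] \emph{$(\nu^k,Y^k)$ has the same distribution as $(\nu^{k-1},Y^k)$.} It suffices to consider one coordinate $i\le m$, and by induction $\nu_i^{k-1}$ is a fair bit. If $Y^k_i\notin M$, nothing changes. Conditionally on $Y^k_i\in M$, each of $\nu^{k-1}_i$ and $\nu_i^k=1-\nu_i$ is a fair bit independent of $Y^k_i$.
\end{itemize}
By (i) and the choice of $Y^k$,
$$
g_{Q(\nu)}-\E\, g_{Q(\nu)}
=\sum_{k=1}^2\E\bigl[g_{Q(\nu^{k-1})}-g_{Q(\nu^k)}\bigm|\nu\bigr]
=\sum_{k=1}^2\E\bigl[g(Y^k)-g_{Q(\nu^k)}\bigm|\nu\bigr]\,.
$$
The triangle inequality completes the proof, since by (ii),
\[
\E\bigl|g(Y^k)-g_{Q(\nu^k)}\bigr|=\E\bigl|g(Y^k)-g_{Q(\nu^{k-1})}\bigr|
=\E\,\cO(g,Q(\nu^{k-1}))\le\|g\|_\bmo\,.\qedhere
\]
\end{proof}

\subsection{Bisection in twice the dimension}

\begin{definition}
A \emph{box} is a set $Q\times R$ or $R\times Q$ in $\Rn\times\Rn$, where $Q$ is a cube of some sidelength $\ell$, and $R$ is a rectangle with $m\ge1$ sides of length $\sqrt2\,\ell$ and $n-m$ sides of length $\ell/\sqrt2$. To \emph{bisect} a box is to halve one of its longest sides.
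\end{definition}

Both halves are again boxes. For $m>1$ this is clear. For $m=1$, the halves of $R$ are cubes of sidelength $\ell/\sqrt2$, and the two factors exchange roles.

\begin{lemma}
\label{lem-box}
Let $f\in\bmo(\Rn)$ and $F(x,y)=f(x+y)$. If $B'$ is obtained by bisecting a box $B$, then
$$
\int_{B'}(F-F_B)_+\le3\|f\|_\bmo\,|B'|\,.
$$
\end{lemma}

\begin{proof}
By symmetry, we may assume that $B=Q\times R$ and that the first $m$ sides of $R$ are the long ones. For a suitable cube $P$ of sidelength $\ell/\sqrt2$, the box $B$ is partitioned into the cells
$$
B(\nu)=Q\times\Bigl(P+\frac{\ell}{\sqrt2}\,\nu\Bigr)\,,\qquad\nu\in V_m\,,
$$
and $B'$ consists of half of these. Set $g(x)=\fint_Pf(x+y)\,dy$. As an average of translates of $f$, it satisfies $\|g\|_\bmo\le\|f\|_\bmo$.

Moving the shift $\ell\nu/\sqrt2$ from $y$ to $x$ leaves $F$ unchanged and carries $B(\nu)$ onto $Q(\nu)\times P$. Hence $F_{B(\nu)}=g_{Q(\nu)}$. Adding and subtracting $g(x)$, we get
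$$
\cO(F,B(\nu))\le\fint_{Q(\nu)}\cO(f,x+P)\,dx+\cO(g,Q(\nu))\le2\|f\|_\bmo\,.
$$
Let $\bar F$ be the function that equals $F_{B(\nu)}$ on each $B(\nu)$. Then $\bar F_B=F_B$, and $\cO(\bar F,B)\le2\|f\|_\bmo$ by Lemma~\ref{lem-overlap}. Using Eq.~\eqref{eq-osc} on each cell of $B'$ and on $B$, we obtain
$$
\int_{B'}(F-F_B)_+\le\int_{B'}(F-\bar F)_++\int_B(\bar F-F_B)_+\le\|f\|_\bmo\,(|B'|+|B|)\,.
$$
Finally, $|B|=2|B'|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We verify the hypothesis of Lemma~\ref{lem-criterion} with $\kappa=3$. Let $f\in\bmo(\Rn)$ and $\lambda<\gamma$, with $(f-\lambda)_+$ integrable, and let $F(x,y)=f(x+y)$. Take a cube $Q$ of sidelength $\ell$, and put $\Omega=Q\times\Rn$. By translation invariance,
\begin{equation}
\label{eq-lift}
\int_\Omega(F-\alpha)_+=|Q|\int_\Rn(f-\alpha)_+\,,\qquad\alpha\in\R\,.
\end{equation}
Partition $\Omega$ into boxes $Q\times R$, where the $R$ are cubes of sidelength $\sqrt2\,\ell$. The mean of $F$ on each of them is at most $\lambda+|R|^{-1}\int_\Rn(f-\lambda)_+$. We choose $\ell$ so large that this is at most $\gamma$.

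Bisect these boxes repeatedly, and stop at a box as soon as the mean of $F$ on it exceeds $\gamma$. We obtain disjoint boxes $B_j$, with parents $\widetilde B_j$, such that $F_{\widetilde B_j}\le\gamma<F_{B_j}$. Boxes have bounded eccentricity, and their diameters tend to zero under repeated bisection. By the Lebesgue differentiation theorem, $F\le\gamma$ almost everywhere on $\Omega\setminus\bigcup B_j$. Lemma~\ref{lem-box} and the inequality $(\gamma-\lambda)|B_j|\le\int_{B_j}(F-\lambda)_+$ now give
$$
\int_\Omega(F-\gamma)_+\le\sum_j\int_{B_j}(F-F_{\widetilde B_j})_+
\le3\|f\|_\bmo\sum_j|B_j|
\le\frac{3\|f\|_\bmo}{\gamma-\lambda}\int_\Omega(F-\lambda)_+\,.
$$
In view of Eq.~\eqref{eq-lift}, this is Eq.~\eqref{eq-levels} with $\kappa=3$. Hence $C_n\le6$.

For $n=1$, run the same stopping time on $f$ itself, starting from a partition of $\R$ into long intervals. If $I'$ is half of an interval $I$, then $\int_{I'}(f-f_I)_+\le\|f\|_\bmo\,|I'|$ by Eq.~\eqref{eq-osc}. Using this in place of Lemma~\ref{lem-box} gives $\kappa=1$, so $C_1\le2$.
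\end{proof}

\begin{thebibliography}{99}

\bibitem{bds} C. Bennett, R. A. DeVore, and R. Sharpley, \emph{Weak-$L^\infty$ and BMO}, Ann. of Math. (2) \textbf{113} (1981), 601--611.

\bibitem{BDG2} A. Burchard, G. Dafni, and R. Gibara, \emph{A note on decreasing rearrangement and mean oscillation on measure spaces}, arXiv:2010.15024.

\bibitem{BDG} A. Burchard, G. Dafni, and R. Gibara, \emph{Mean oscillation bounds on rearrangements}, arXiv:2011.09111.

\bibitem{BDG3} A. Burchard, G. Dafni, and R. Gibara, \emph{Vanishing mean oscillation and continuity of rearrangements}, arXiv:2201.05130.

\bibitem{css} M. Cwikel, Y. Sagher, and P. Shvartsman, \emph{A new look at the John--Nirenberg and John--Str\"omberg theorems for BMO. Lecture notes}, arXiv:1011.0766.

\bibitem{gj} J. B. Garnett and P. W. Jones, \emph{BMO from dyadic BMO}, Pacific J. Math. \textbf{99} (1982), 351--371.

\bibitem{jn} F. John and L. Nirenberg, \emph{On functions of bounded mean oscillation}, Comm. Pure Appl. Math. \textbf{14} (1961), 415--426.

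\bibitem{kl} I. Klemes, \emph{A mean oscillation inequality}, Proc. Amer. Math. Soc. \textbf{93} (1985), 497--500.

\bibitem{ko} A. Korenovskii, \emph{Mean Oscillations and Equimeasurable Rearrangements of Functions}, Springer, Berlin, 2007.

\bibitem{li} T. Lindvall, \emph{Lectures on the Coupling Method}, Wiley, New York, 1992.

\bibitem{sz} L. Slavin and P. Zatitskii, \emph{Dimension-free estimates for semigroup BMO and $A_p$}, arXiv:1908.02602.

\bibitem{wik} I. Wik, \emph{On John and Nirenberg's theorem}, Ark. Mat. \textbf{28} (1990), 193--200.

\end{thebibliography}

\end{document}
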